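# A short proof of the $L^1$ stability of the entropy power inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** El Fartass, Gavalakis and Kontoyiannis proved that near-equality in the entropy power inequality in $\mathbb R^d$ forces both densities to be close in $L^1$ to Gaussians with a common covariance, without any moment assumption. Their proof rests on Christ's stability theorem for the sharp Young inequality. We give a short elementary proof of the full theorem. A change of variables in the plane gives weak convergence to a Gaussian. An inequality involving one coin toss then upgrades this to convergence in $L^1$.

## 1. Introduction

Call $(X,Y)$ an *admissible pair* if $X$ and $Y$ are independent random vectors in $\mathbb R^d$ that have densities and finite differential entropies $h(X)$, $h(Y)$. The entropy power inequality (EPI) of Shannon and Stam [14, 15] says that every admissible pair satisfies
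$$
\delta(X,Y):=h\Big(\frac{X+Y}{\sqrt2}\Big)-\frac{h(X)+h(Y)}2\ \ge\ 0 .
$$
For the EPI in this generality see Lieb [11] and Bobkov and Chistyakov [3]. Write $N(X)=e^{2h(X)/d}/(2\pi e)$, and let $\phi_{m,\Sigma}$ be the density of $\mathcal N(m,\Sigma)$.

**Theorem 1** (El Fartass, Gavalakis and Kontoyiannis [9, Theorem 1.4]). *Let $(X_n,Y_n)$ be admissible pairs in $\mathbb R^d$ with densities $f_n,g_n$, and suppose that $\delta(X_n,Y_n)\to0$. Then $|h(X_n)-h(Y_n)|\to0$ and, with $h_n=\sqrt{N(X_n)N(Y_n)}$,*
$$
\inf_{\substack{m,m'\in\mathbb R^d\\ \Sigma\succ0,\ \det\Sigma=1}}\Big(\|f_n-\phi_{m,h_n\Sigma}\|_1+\|g_n-\phi_{m',h_n\Sigma}\|_1\Big)\to0 .
$$

### Previous results

Carlen and Soffer [5] proved stability in relative entropy under uniform bounds on the Fisher information and on the tails of the second moment. Quantitative bounds are known under a Poincaré inequality [1] and under log-concavity assumptions [7, 8]. In general, stability fails in relative entropy and in quadratic Wasserstein distance [7]. For $d=1$, Gavalakis and Kontoyiannis [10] proved stability in the sense of weak convergence, assuming a uniformly bounded moment of order greater than one.

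To my knowledge, the only proof of Theorem 1 is the one in [9]. It truncates and smooths the densities, and applies Rioul's argument [13] with triangular transport maps. After a second truncation, it uses Riesz's rearrangement inequality and majorization to produce near-extremizers of the sharp Young inequality. Closeness to a Gaussian then comes from Christ's deep theorem on such near-extremizers [6].

### What is new

We prove Theorem 1 from the EPI itself and textbook facts. We use no earlier stability theorem and no characterization of equality. We also need no sharp Young inequality, rearrangement, multidimensional transport, de Bruijn identity or truncation. Like the original proof, ours gives no rate.

The proof consists of two independent propositions. The second holds for arbitrary limits, Gaussian or not, and appears to be new. We write $\Rightarrow$ for convergence in law.

**Proposition 2.** *Let $(X_n,Y_n)$ be admissible pairs with $\delta(X_n,Y_n)\to0$. There are invertible matrices $L_n$ and vectors $a_n,b_n$ such that, along a subsequence, both $L_nX_n-a_n$ and $L_nY_n-b_n$ converge in law to $\mathcal N(0,\mathrm{Id})$.*

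**Proposition 3.** *Let $(X_n,Y_n)$ and $(X,Y)$ be admissible pairs with densities $f_n,g_n$ and $f,g$. Suppose that $X_n\Rightarrow X$, $Y_n\Rightarrow Y$ and $\delta(X_n,Y_n)\to\delta(X,Y)<\infty$. Then*
$$
\|f_n-f\|_1\to0,\qquad \|g_n-g\|_1\to0,\qquad h(X_n)\to h(X),\qquad h(Y_n)\to h(Y).
$$

**Proof of Theorem 1 from the propositions.** The matrices $h_n\Sigma$ in the infimum are exactly the covariances of the Gaussians with entropy $\frac12(h(X_n)+h(Y_n))$. A substitution $(X,Y)\mapsto(LX-a,LY-b)$ adds $\log|\det L|$ to every entropy and preserves $L^1$ distances. So it changes neither the deficit $\delta$ nor the two quantities in the conclusion.

It suffices to show that every subsequence has a further subsequence along which these two quantities tend to zero. By Proposition 2 we may therefore assume that $X_n$ and $Y_n$ converge in law to $\mathcal N(0,\mathrm{Id})$. The limiting pair has deficit $0$. By Proposition 3, $f_n$ and $g_n$ tend to $\phi_{0,\mathrm{Id}}$ in $L^1$, and both entropies tend to $\frac d2\log(2\pi e)$. Hence $h(X_n)-h(Y_n)\to0$ and $h_n\to1$. By Scheffé's lemma, $\phi_{0,h_n\mathrm{Id}}\to\phi_{0,\mathrm{Id}}$ in $L^1$, so we can take $m=m'=0$ and $\Sigma=\mathrm{Id}$. ∎

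## 2. Standard tools

We use the following facts about mutual information $I$ and relative entropy $D$; see [12].

* Mutual information takes values in $[0,\infty]$, is invariant under bijections of either argument, and obeys the chain rule.
* *Lower semicontinuity.* If $(U_n,V_n)\Rightarrow(U,V)$, then $I(U;V)\le\liminf I(U_n;V_n)$.
* *Pinsker's inequality.* $D(p\|q)\ge2\,\mathrm{TV}(p,q)^2$, where $\mathrm{TV}(p,q)=\frac12\|p-q\|_1$.

We also use the *Kolmogorov–Riesz theorem* [4, Corollary 4.27]: a tight sequence of probability densities $f_n$ is relatively compact in $L^1$ if $\sup_n\|f_n-f_n(\cdot-z)\|_1\to0$ as $z\to0$.

If $(U,V)$ has a joint density, its *information density* is the random variable
$$
\iota=\log\frac{p_{U,V}(U,V)}{p_U(U)\,p_V(V)} .
$$
It satisfies $\mathbb E e^{-\iota}\le1$, so its negative part is integrable, and $\mathbb E\iota=I(U;V)$.

Let $X,Y$ be independent with densities $f,g$. Put $S=X+Y$ and $k=f*g$. Then
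$$
I(X;S)=\mathbb E\log\frac{g(Y)}{k(S)},\qquad I(Y;S)=\mathbb E\log\frac{f(X)}{k(S)}. \tag{1}
$$
For an admissible pair it follows that $h(S)$ exists in $(-\infty,\infty]$, and that these two numbers are $h(S)-h(Y)$ and $h(S)-h(X)$. Thus
$$
\delta(X,Y)=\frac{I(X;S)+I(Y;S)-d\log2}{2}
=\mathbb E\log\frac{\sqrt{f(X)g(Y)}}{2^{d/2}\,k(S)} . \tag{2}
$$
We take (2) as the definition of $\delta$ for any independent pair with densities, in any dimension, whether or not the entropies are finite.

## 3. Weak convergence: proof of Proposition 2

Let $\varphi$ and $\Phi$ be the standard normal density and distribution function on $\mathbb R$. Let $Z,Z'$ be real standard normal variables, independent of each other and of everything else.

The first lemma reduces the problem to smooth densities on the line. Its proof is the usual chain-rule step for induction on the dimension in the EPI.

**Lemma 4.** *Let $(X,Y)$ be admissible and let $\theta\in\mathbb R^d$. Put $U=\theta\cdot X+Z$ and $V=\theta\cdot Y+Z'$. Then $\delta(U,V)\le\delta(X,Y)$.*

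**Proof.** Put $S=X+Y$ and $T=U+V$. By independence, invariance and the chain rule,
$$
\begin{aligned}
I(X;S)+\tfrac12\log2&=I(Z,X\,;\,Z+Z',S)=I(U,X\,;\,T,S)\\
&=I(U\,;\,T,S)+I(X\,;\,V,S\mid U)\\
&\ge I(U;T)+I(X;S\mid U,V).
\end{aligned}
$$
Add the symmetric inequality for $Y$ and use (2). This gives
$$
2\delta(X,Y)-2\delta(U,V)\ \ge\ I(X;S\mid U,V)+I(Y;S\mid U,V)-d\log2 .
$$
Given $(U,V)=(u,v)$, the vectors $X$ and $Y$ remain independent. The conditional density of $X$ is $fw$, where $f$ is the density of $X$ and $w(x)$ is a constant multiple of $\varphi(u-\theta\cdot x)$. Since $w$ and $w\log w$ are bounded, $fw$ has finite entropy. The same holds for $Y$. The conditional pair is therefore admissible, and the EPI shows that the right side is nonnegative. ∎

The second lemma is Rioul's argument [13], also used in [9], in dimension one. Written as a pointwise identity, it needs no integrability assumption.

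**Lemma 5.** *Let $U,V$ be independent real random variables with continuous positive densities $p,q$ and distribution functions $F,G$. Put $A=\Phi^{-1}\circ F$ and $B=\Phi^{-1}\circ G$. Then*
$$
\delta(U,V)\ \ge\ \iint p(u)\,q(v)\,\log\frac{A'(u)+B'(v)}{2\sqrt{A'(u)B'(v)}}\,du\,dv . \tag{3}
$$

**Proof.** We have $p=A'\varphi(A)$ and $q=B'\varphi(B)$. The variables $A(U)$ and $B(V)$ are independent standard normals, so $W=A(U)-B(V)$ has density $\psi(w)=(4\pi)^{-1/2}e^{-w^2/4}$. Let $r$ be the density of $T=U+V$.

The $C^1$ map $(u,v)\mapsto(u+v,A(u)-B(v))$ is injective, because $A(u)-B(t-u)$ is strictly increasing in $u$ for each $t$. Its Jacobian has absolute value $A'(u)+B'(v)>0$. So the information density of $(T,W)$ is
$$
\iota=\log\frac{p\,q}{(A'+B')\,r(T)\,\psi(W)} .
$$
Here and in the next display, $p,A,A'$ are evaluated at $U$, and $q,B,B'$ at $V$. Substituting the formulas for $p$, $q$ and $\psi$ gives
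$$
\log\frac{\sqrt{pq}}{\sqrt2\,r(T)}=\iota+\log\frac{A'+B'}{2\sqrt{A'B'}}+\frac{AB}{2}.
$$
Each term has an integrable negative part, so we may take expectations. The left side gives $\delta(U,V)$, while $\mathbb E\iota\ge0$ and $\mathbb E[AB]=0$. ∎

Next we pass to the limit in (3). Gaussian smoothing and compactness were also used in [10], under a moment bound. Here we allow mass to escape to infinity, and the limit of (3) shows that none does.

**Lemma 6.** *Let $(X_n,Y_n)$ be admissible pairs with $\delta(X_n,Y_n)\to0$, and let $\theta\in\mathbb R^d$. Suppose that for some $M$ and all $n$,*
$$
\mathbb P(|\theta\cdot X_n|\le M)\ge\tfrac12,\qquad \mathbb P(|\theta\cdot Y_n|\le M)\ge\tfrac12 .
$$
*Then, along a subsequence, $\theta\cdot X_n$ and $\theta\cdot Y_n$ converge in law to Gaussians with the same variance, possibly zero.*

**Proof.** Pass to a subsequence along which the laws of $\theta\cdot X_n$ and $\theta\cdot Y_n$ converge weakly on the compact space $[-\infty,\infty]$, to $\mu$ and $\nu$ respectively. Both limits give mass at least $\frac12$ to $[-M,M]$.

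Let $p_n,F_n,A_n$ and $q_n,G_n,B_n$ be the functions of Lemma 5 for $\theta\cdot X_n+Z$ and $\theta\cdot Y_n+Z'$. The functions $x\mapsto\Phi(u-x)$ and $x\mapsto\varphi(u-x)$ extend continuously to $[-\infty,\infty]$. So for every $u\in\mathbb R$,
$$
F_n(u)\to F(u):=\int\Phi(u-x)\,d\mu(x),\qquad p_n(u)\to p(u):=\int\varphi(u-x)\,d\mu(x).
$$
The function $p=F'$ is continuous, and it is positive because $\mu(\mathbb R)>0$. In particular $0<F<1$. Hence $A=\Phi^{-1}\circ F$ is $C^1$, and pointwise
$$
A_n'=p_n/\varphi(A_n)\to p/\varphi(A)=A'>0 .
$$
Define $q,G,B$ from $\nu$ in the same way.

The integrand in (3) is nonnegative by the AM–GM inequality. By Lemmas 4 and 5 and Fatou's lemma, the integral in (3) vanishes for the limits $p,q,A,B$. By continuity, $A'(u)=B'(v)$ for all $u,v$. So both derivatives equal one constant $1/s>0$, and for some $a,b\in\mathbb R$,
$$
F(u)=\Phi\Big(\frac{u-a}s\Big),\qquad G(v)=\Phi\Big(\frac{v-b}s\Big).
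$$
It follows that $\mu\{-\infty\}=F(-\infty)=0$ and $\mu\{+\infty\}=1-F(+\infty)=0$. Thus $\mu$ is a probability measure on $\mathbb R$ with $\mu*\mathcal N(0,1)=\mathcal N(a,s^2)$. Taking characteristic functions gives $s\ge1$ and $\mu=\mathcal N(a,s^2-1)$. Likewise $\nu=\mathcal N(b,s^2-1)$. ∎

It remains to choose coordinates. We use Auerbach's device of maximizing a determinant.

**Proof of Proposition 2.** For an admissible pair $(X,Y)$, let $K(X,Y)$ be the set of $\theta\in\mathbb R^d$ for which there are $\alpha,\beta\in\mathbb R$ with
$$
\mathbb P(|\theta\cdot X-\alpha|\le1)\ge\tfrac12,\qquad \mathbb P(|\theta\cdot Y-\beta|\le1)\ge\tfrac12 .
$$
This set contains a neighbourhood of $0$. It is also bounded. Indeed, fix a ball that contains $X$ with probability at least $\frac34$. The slab $\{x:|\theta\cdot x-\alpha|\le1\}$ meets this ball in a set of volume $O(1/|\theta|)$, uniformly in $\alpha$. Since $X$ has a density, that set has probability less than $\frac14$ once $|\theta|$ is large.

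So the supremum of $|\det(\theta_1,\dots,\theta_d)|$ over $\theta_1,\dots,\theta_d\in K(X,Y)$ is positive and finite. Choose $\theta_1,\dots,\theta_d$ attaining at least half of it, and let $L$ be the matrix with these rows. If $\sum_j t_j\theta_j\in K(X,Y)$, then $|t_i|\le2$ for every $i$, because replacing $\theta_i$ by this vector multiplies the determinant by $t_i$. In other words, $K(LX,LY)\subset[-2,2]^d$.

Apply such a matrix to each pair $(X_n,Y_n)$ and translate. We may then assume that
$$
K(X_n,Y_n)\subset[-2,2]^d, \tag{4}
$$
and that each coordinate of $X_n$ and of $Y_n$ lies in $[-1,1]$ with probability at least $\frac12$.

Apply Lemma 6 to the $d$ coordinate vectors in turn. This gives a subsequence along which $X_n$ and $Y_n$ are tight, and then a further one along which $X_n\Rightarrow X$ and $Y_n\Rightarrow Y$. By tightness, Lemma 6 now applies to every $\theta$. So $\theta\cdot X$ and $\theta\cdot Y$ are always Gaussian with the same variance. Hence $X$ and $Y$ are Gaussian with the same covariance matrix $C$.

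Suppose that $C$ is singular, and take $\theta\in\ker C$ outside $[-2,2]^d$. Then $\theta\cdot X_n$ and $\theta\cdot Y_n$ converge in probability to constants. So $\theta\in K(X_n,Y_n)$ for large $n$, contradicting (4). Thus $C$ is invertible. To finish, subtract the means of $X$ and $Y$ and multiply by $C^{-1/2}$. ∎

## 4. From weak to strong convergence: proof of Proposition 3

For a density $f$ and $z\in\mathbb R^d$, put
$$
\omega_f(z)=\mathrm{TV}\big(f,f(\cdot-z)\big)=1-\int\min\{f(x),f(x-z)\}\,dx .
$$
This function is continuous and vanishes at $0$. The next lemma bounds from below the information lost when $X$ is shifted by $z$ on the toss of a coin.

**Lemma 7.** *Let $X,Y$ be independent with densities $f,g$, and let $S=X+Y$. Let $\varepsilon$ be uniform on $\{0,1\}$ and independent of $(X,Y)$. Then for every $z\in\mathbb R^d$,*
$$
I(X;S)\ \ge\ I(X+\varepsilon z\,;S)+\tfrac12\big(1-\omega_f(z)\big)\,\omega_g(z)^2 .
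$$

**Proof.** Put $X'=X+\varepsilon z$. Then
$$
I(X;S)=I(X,\varepsilon\,;S)=I(X',\varepsilon\,;S)=I(X';S)+I(\varepsilon;S\mid X').
$$
The density of $X'$ is $\frac12(f(x)+f(x-z))$. Given $X'=x$, the coin $\varepsilon$ equals $1$ with probability
$$
t=\frac{f(x-z)}{f(x)+f(x-z)},
$$
and $S=x-\varepsilon z+Y$ with $Y$ independent of $\varepsilon$. The laws of $S$ for $\varepsilon=1$ and $\varepsilon=0$ are translates of $g$ at total variation distance $\omega=\omega_g(z)$. Their distances from their mixture are $(1-t)\omega$ and $t\omega$ respectively. By Pinsker's inequality,
$$
I(\varepsilon;S\mid X'=x)\ \ge\ 2t(1-t)^2\omega^2+2(1-t)t^2\omega^2
=2t(1-t)\,\omega^2\ \ge\ \min\{t,1-t\}\,\omega^2 .
$$
The average of $\min\{t,1-t\}$ under the law of $X'$ is $\frac12\int\min\{f(x),f(x-z)\}\,dx=\frac12(1-\omega_f(z))$. ∎

**Proof of Proposition 3.** Put $S_n=X_n+Y_n$ and $S=X+Y$, with densities $k_n$ and $k$. By independence, $(X_n,Y_n,S_n)\Rightarrow(X,Y,S)$. By (2), the sum $I(X_n;S_n)+I(Y_n;S_n)$ tends to $I(X;S)+I(Y;S)<\infty$. Lower semicontinuity applies to each summand, so
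$$
I(X_n;S_n)\to I(X;S),\qquad I(Y_n;S_n)\to I(Y;S). \tag{5}
$$

*Step 1: convergence in $L^1$.* Let $z_n\to0$. Then $(X_n+\varepsilon z_n,S_n)\Rightarrow(X,S)$, so
$$
\liminf I(X_n+\varepsilon z_n\,;S_n)\ge I(X;S).
$$
Together with (5) and Lemma 7, this gives $(1-\omega_{f_n}(z_n))\,\omega_{g_n}(z_n)^2\to0$. The same holds with $f_n$ and $g_n$ exchanged. With $\omega_n=\max\{\omega_{f_n},\omega_{g_n}\}$, we obtain
$$
\big(1-\omega_n(z_n)\big)\,\omega_n(z_n)^2\to0\qquad\text{whenever } z_n\to0 . \tag{6}
$$

We claim that $\sup_n\omega_n(z)\to0$ as $z\to0$. Suppose not. Since each $\omega_n$ is continuous and vanishes at $0$, there are then $c\in(0,1)$ and points $z_n\to0$ with $\omega_n(z_n)\ge c$ for infinitely many $n$. By the intermediate value theorem, we can move these $z_n$ towards $0$ so that $\omega_n(z_n)=c$. This contradicts (6).

The sequences $(f_n)$ and $(g_n)$ are tight, so by the Kolmogorov–Riesz theorem they are relatively compact in $L^1$. Their only possible limit points are $f$ and $g$. Hence $f_n\to f$ and $g_n\to g$ in $L^1$, and consequently $k_n\to k$ in $L^1$.

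*Step 2: convergence of the entropies.* By Step 1, $(X_n,Y_n)\to(X,Y)$ in total variation. Also
$$
\mathbb E\,\big|f(X_n)/f_n(X_n)-1\big|\le\|f-f_n\|_1\to0,
$$
and likewise for $g_n$ and $k_n$. Therefore
$$
\big(\log f_n(X_n),\ \log g_n(Y_n),\ \log k_n(S_n)\big)\ \Rightarrow\ \big(\log f(X),\ \log g(Y),\ \log k(S)\big). \tag{7}
$$
To get $h(X_n)\to h(X)$, it remains to show that the sequence $\log f_n(X_n)$ is uniformly integrable.

Consider the information densities
$$
\xi_n=\log\frac{f_n(X_n)}{k_n(S_n)},\qquad \eta_n=\log\frac{g_n(Y_n)}{k_n(S_n)} .
$$
By (7), (1) and (5), $\xi_n$ converges in law to an integrable variable $\xi$, and $\mathbb E\xi_n\to\mathbb E\xi$. We discard the finitely many $n$ for which $\xi_n$ or $\eta_n$ has infinite mean. Since $\mathbb Ee^{-\xi_n}\le1$, the negative parts $\xi_n^-$ are uniformly integrable. So $\mathbb E\xi_n^-\to\mathbb E\xi^-$, and hence $\mathbb E\xi_n^+\to\mathbb E\xi^+$. For nonnegative integrable variables, convergence in law together with convergence of the means to the finite mean of the limit implies uniform integrability [2, Theorem 3.6]. Thus $(\xi_n)$ is uniformly integrable. So is $(\eta_n)$, by symmetry, and so is
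$$
\xi_n-\eta_n=\log f_n(X_n)-\log g_n(Y_n).
$$

By (7) there is an $M$ with $\mathbb P(|\log g_n(Y_n)|\le M)\ge\frac12$ for all $n$. This event is independent of $X_n$, so for every $t>0$,
$$
\mathbb E\big(|\log f_n(X_n)|-M-t\big)^+\ \le\ 2\,\mathbb E\big(|\xi_n-\eta_n|-t\big)^+ .
$$
The right side tends to $0$ as $t\to\infty$, uniformly in $n$. So $\log f_n(X_n)$ is uniformly integrable, and $h(X_n)\to h(X)$. By symmetry, $h(Y_n)\to h(Y)$. ∎

This completes the proof of Theorem 1.
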